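\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[top=1in, bottom=0.8in, left=0.8in, right=0.8in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Non-3-colorable planar graphs without cycles of length 4 or 8}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper constructs, for every $i\geq 8$, a planar graph that has no cycles of length 4 or $i$ and is not 3-colorable. Hence Steinberg's conjecture remains false when 5 is replaced by any larger length, except possibly 6 or 7.
\end{abstract}

\section{Introduction}
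All graphs in this paper are finite and have no loops or multiple edges. A \emph{plane graph} is a planar graph together with a fixed drawing. Two distinct triangles are \emph{intersecting} if they have a common vertex.

Which cycle lengths must be forbidden to make a planar graph 3-colorable? By Gr\"{o}tzsch's theorem \cite{Grotzsch}, it is enough to forbid the length 3. If triangles are allowed, then $K_4$ shows that the length 4 must be forbidden, and Havel \cite{Havel} showed that this alone is not enough. Steinberg conjectured in 1976 that it suffices to forbid the lengths 4 and 5 (see \cite{Steinberg}). Cohen-Addad, Hebdige, Kr\'{a}l', Li, and Salgado \cite{CHKLS} found a counterexample. This leaves the possibility that the conjecture holds with another length in place of 5, a question that Lu, Wang, Wang, Bu, Montassier, and Raspaud had raised in 2009 (see also \cite{JKSW,KJW}).

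\begin{problem}[\cite{Lu}]\label{problem}
Determine the set $\mathcal{A}$ of integers $i$ with $5\leq i\leq 9$ such that every planar graph without cycles of length 4 or $i$ is 3-colorable.
\end{problem}

Work towards Problem \ref{problem} has proceeded by reducing the number of forbidden lengths. Borodin, Glebov, Raspaud, and Salavatipour \cite{BGRS} proved that it suffices to forbid the lengths from 4 to 7. Three lengths are known to suffice for the sets $\{4,5,7\}$ \cite{BGMR,Xu}, $\{4,5,8\}$ \cite{JKSW}, $\{4,6,7\}$ \cite{BGR}, $\{4,6,8\}$ \cite{WangChen}, $\{4,6,9\}$ \cite{KJW}, and $\{4,7,9\}$ \cite{Lu}. Kang, Jin, and Zhu extended the results for $\{4,7,9\}$ \cite{KJZ} and $\{4,6,8\}$ \cite{JKZ} to DP-coloring, the generalization of list coloring introduced in \cite{DP}. To our knowledge, the only case of Problem \ref{problem} decided in the literature is $5\notin\mathcal{A}$.

In this paper, we decide the cases $i=8$ and $i=9$, together with all larger $i$.

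\begin{theorem}\label{thm_main}
For every integer $i\geq 8$, there is a planar graph without cycles of length 4 or $i$ that is not 3-colorable. Moreover, it can be chosen to have no intersecting triangles.
\end{theorem}

The same constructions show that deciding 3-colorability is NP-complete in each of these classes. Combining Theorem \ref{thm_main} with $K_4$ and the graph of \cite{CHKLS}, we obtain the following.

\begin{corollary}\label{cor_pairs}
Let $S$ be a set of at most two integers, each at least 4. If every planar graph without cycles of length from $S$ is 3-colorable, then $S=\{4,6\}$ or $S=\{4,7\}$. In particular, $\mathcal{A}\subseteq\{6,7\}$.
\end{corollary}

Thus none of the three lengths can be omitted from the theorem for $\{4,5,8\}$. Likewise, 7 cannot be omitted from $\{4,7,9\}$, and 6 cannot be omitted from $\{4,6,8\}$ or $\{4,6,9\}$, even for ordinary coloring.

The main case of Theorem \ref{thm_main} is $i=8$. The cases $i\geq 9$ follow quickly from Havel's quasi-edge \cite{Havel} (see also \cite{BDKLY}), but that graph contains an 8-cycle. For $i=8$ we use graphs with three vertices that cannot all receive the same color. The idea of using such graphs, and of pasting three of them around a triangle, is taken from \cite{CHKLS}. The new step is Lemma \ref{lem_extension}, which increases the sum of the distances between the three vertices without creating 4-cycles or 8-cycles.

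We do not settle the cases $i=6$ and $i=7$. However, the second assertion of Theorem \ref{thm_main} is false for $i=6$. This is an easy consequence of a theorem of Kostochka and Yancey \cite{KY}, by a count similar to that in \cite{HV}.

\begin{proposition}\label{prop_46}
Every planar graph with neither intersecting triangles nor cycles of length 4 or 6 is 3-colorable.
\end{proposition}

\section{Links, gadgets, and quasi-edges}
A \emph{coloring} always means a proper coloring with colors from $\{1,2,3\}$. The distance between vertices $u$ and $v$ in a graph $G$ is denoted by $d_G(u,v)$, and the length of a cycle $C$ by $|C|$. We write $[v_1\ldots v_k]$ for the cycle through $v_1,\ldots,v_k$ in this order. A vertex of a plane graph is \emph{external} if it is incident with the unbounded face. Let $\mathcal{G}$ be the class of plane graphs with neither intersecting triangles nor cycles of length 4 or 8.

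\begin{definition}
The \emph{link} $L(u,v;z)$ is the graph on five vertices $u,v,x,y,z$ consisting of the triangle $[xyz]$ and the edges $ux$ and $vy$.
\end{definition}

\begin{lemma}\label{lem_link}
A coloring $\phi$ of $\{u,v,z\}$ extends to $L(u,v;z)$ if and only if $\phi(u)\neq\phi(v)$ or $\phi(u)=\phi(v)=\phi(z)$.
\end{lemma}

\begin{proof}
The vertices $x$ and $y$ must receive the two colors other than $\phi(z)$, in one of two orders. Each of $u$ and $v$ excludes at most one order. Both orders are excluded precisely when $\phi(u)=\phi(v)\neq\phi(z)$.
\end{proof}

\begin{definition}\label{def_gadget}
A \emph{gadget} is a graph $H\in\mathcal{G}$ with three distinct external vertices, called \emph{terminals}, such that
\begin{enumerate}[(1)]
\setlength{\itemsep}{0pt}
\item no terminal lies on a triangle, and
\item an assignment of colors to the terminals extends to a coloring of $H$ if and only if it is not constant.
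\end{enumerate}
It is a \emph{$(p,q,r)$-gadget} if the three distances between its terminals are, in some order, at least $p$, $q$, and $r$.
\end{definition}

The next two remarks are used to check planarity and cycle lengths when gadgets are pasted.

\begin{remark}\label{rem_planar}
Let $w$ be a vertex of degree 3 in a plane graph $K$. To \emph{substitute} a gadget $H$ for $w$ is to delete $w$ and identify its three neighbors with the terminals of $H$, in any prescribed order. The result is a plane graph: draw $H$, or its mirror image, in a thin neighborhood of the three edges at $w$. Every external vertex of $K$ other than $w$ remains external.
\end{remark}

\begin{remark}\label{rem_segment}
Let $G$ be the union of edge-disjoint subgraphs, called \emph{parts}. Call a vertex \emph{shared} if it lies in more than one part, and assume that each part has at most three shared vertices. Let $P$ be a cycle not contained in one part, or a path between two shared vertices. Then $P$ splits into \emph{segments}, that is, maximal nontrivial subpaths whose edges belong to one part. Each segment joins two distinct shared vertices, and two segments in the same part would be vertex-disjoint. Hence each part contains at most one segment of $P$.
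\end{remark}

\begin{definition}
A \emph{quasi-edge} is a plane graph $Q$ with two distinct external vertices $u$ and $v$, called \emph{ends}, such that neither end lies on a triangle, and an assignment of colors to $u$ and $v$ extends to a coloring of $Q$ if and only if the two colors differ. The \emph{length} of $Q$ is $d_Q(u,v)$.
\end{definition}

To \emph{replace} an edge $e$ by $Q$ is to delete $e$ and identify its two end-vertices with the ends of a new copy of $Q$.

\begin{lemma}\label{lem_replace}
Let $G$ be a planar graph, let $F\subseteq E(G)$, and let $G'$ be obtained by replacing each edge of $F$ by a quasi-edge $Q$ of length $\ell$. Then $G'$ is planar, and it is 3-colorable if and only if $G$ is. Every cycle of $G'$ not contained in a copy of $Q$ arises from a cycle $C$ of $G$ and has length at least $|C|+(\ell-1)|E(C)\cap F|$.
\end{lemma}

\begin{proof}
Each copy of $Q$ can be drawn in a thin neighborhood of the edge it replaces, and it imposes the same condition on its ends as that edge. Consider a cycle of $G'$ not contained in one copy. If it uses an edge of some copy, then it passes through this copy exactly once, along a path between the ends. Restoring the original edge in place of each such path gives $C$.
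\end{proof}

\section{The proof of Theorem \ref{thm_main}}
We prove the following stronger statement.

\begin{theorem}\label{thm_reduction}
Let $S$ be $\{4,8\}$, or $\{4,9,10\}$, or $\{4\}\cup\{11,12,\ldots,k\}$ for a fixed $k\geq 11$. For every planar graph $G$, one can construct in polynomial time a planar graph $G'$, with neither intersecting triangles nor cycles of length from $S$, such that $G'$ is 3-colorable if and only if $G$ is.
\end{theorem}

Theorem \ref{thm_main} is obtained by taking $G=K_4$. The NP-completeness mentioned in the introduction also follows, since 3-colorability of planar graphs is NP-complete \cite{GJS}.

For $S=\{4,8\}$, we construct in turn a $(3,3,5)$-gadget, a $(3,5,5)$-gadget, a $(3,5,7)$-gadget, and a $(5,5,7)$-gadget. The last one yields a quasi-edge of length 3 that belongs to $\mathcal{G}$.

\subsection{Construction of gadgets}
Let $B$ be the plane graph consisting of the 11-cycle
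$$[u\,x_1\,s\,y_1\,z\,y_2\,t\,x_2\,v\,y\,x]$$
and the four chords $x_1y_1$, $xz$, $yz$, $x_2y_2$, drawn inside it (see Figure \ref{fig_blocks}). Thus $B$ is the union of three links $L(u,v;z)$, $L(u,z;s)$, and $L(v,z;t)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,dot/.style={circle,fill,inner sep=1.4pt}]
\node[dot,label=below:{$u$}] (u) at (-3,0) {};
\node[dot,label=below:{$x$}] (x) at (-0.7,0) {};
\node[dot,label=below:{$y$}] (y) at (0.7,0) {};
\node[dot,label=below:{$v$}] (v) at (3,0) {};
\node[dot,label=above:{$z$}] (z) at (0,1) {};
\node[dot,label=left:{$x_1$}] (x1) at (-2.8,1.3) {};
\node[dot,label=above right:{$y_1$}] (y1) at (-1.3,1.7) {};
\node[dot,label=above:{$s$}] (s) at (-2.3,2.5) {};
\node[dot,label=right:{$x_2$}] (x2) at (2.8,1.3) {};
\node[dot,label=above left:{$y_2$}] (y2) at (1.3,1.7) {};
\node[dot,label=above:{$t$}] (t) at (2.3,2.5) {};
\draw (u)--(x1)--(s)--(y1)--(z)--(y2)--(t)--(x2)--(v)--(y)--(x)--(u);
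\draw (x1)--(y1) (x2)--(y2) (x)--(z)--(y);
\begin{scope}[xshift=8.2cm]
\node[dot,label=above:{$c$}] (c) at (0,2.5) {};
\node[dot,label=above left:{$y_1$}] (q1) at (-1.1,1.6) {};
\node[dot,label=above right:{$y_2$}] (q2) at (1.1,1.6) {};
\node[dot,label=below:{$z_1$}] (z1) at (-0.6,0.4) {};
\node[dot,label=below:{$z_2$}] (z2) at (0.6,0.4) {};
\node[dot,label=above left:{$x_1$}] (p1) at (-1.9,0.7) {};
\node[dot,label=above right:{$x_2$}] (p2) at (1.9,0.7) {};
\node[dot,label=below:{$a$}] (a) at (-2.8,0) {};
\node[dot,label=below:{$b$}] (b) at (2.8,0) {};
\draw (c)--(q1)--(p1)--(z1)--(z2)--(p2)--(q2)--(c);
\draw (q1)--(z1) (q2)--(z2) (a)--(p1) (b)--(p2);
\end{scope}
\end{tikzpicture}
\caption{The graph $B$ (left) and the gadget $H_1$ (right)}\label{fig_blocks}
\end{figure}

\begin{lemma}\label{lem_B}
The graph $B$ has the following properties.
\begin{enumerate}[(1)]
\setlength{\itemsep}{0pt}
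\item $B\in\mathcal{G}$, and neither $u$ nor $v$ lies on a triangle.
\item $d_B(u,s)=d_B(v,t)=2$, $d_B(u,v)=3$, and $d_B(s,t)=d_B(u,t)=d_B(v,s)=4$.
\item Every coloring $\phi$ of $\{u,v\}$ extends to $B$. If $\phi(u)=\phi(v)$, then every extension gives this color to both $s$ and $t$. If $\phi(u)\neq\phi(v)$, then the color of $s$ can be prescribed arbitrarily.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bounded faces of $B$ form a chain with sizes $3,5,3,5,3$, in which consecutive faces share one edge and no other two share an edge. A cycle of $B$ encloses some consecutive faces of this chain. So its length is 2 plus a sum of consecutive terms of the sequence $1,3,1,3,1$. These sums are $1,3,4,5,7,8,9$, and hence the cycle lengths are $3,5,6,7,9,10,11$. The three triangles are pairwise disjoint and avoid $u$ and $v$.

(2) The neighborhoods of $u,v,s,t$ are $\{x,x_1\}$, $\{y,x_2\}$, $\{x_1,y_1\}$, $\{x_2,y_2\}$, respectively. The only edges among these six vertices are $xy$, $x_1y_1$, and $x_2y_2$. This gives the lower bounds, and shows that the first three distances are as stated. Each of $u,v,s,t$ is at distance 2 from $z$, so the last three are at most 4.

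(3) If $\phi(u)=\phi(v)$, then by Lemma \ref{lem_link}, the vertex $z$ must receive this color, and then so must $s$ and $t$. If $\phi(u)\neq\phi(v)$, give the color $\phi(v)$ to $z$ and $t$, and give any color to $s$. In both cases, Lemma \ref{lem_link} extends the coloring to each of the three links.
\end{proof}

\begin{lemma}\label{lem_335}
There is a $(3,3,5)$-gadget $H_1$.
\end{lemma}

\begin{proof}
Let $H_1$ be the union of two links $L(a,c;z_1)$ and $L(b,c;z_2)$ and the edge $z_1z_2$, with terminals $a,b,c$, as in Figure \ref{fig_blocks}. It is a 7-cycle with two chords and two pendant edges. Its bounded faces form a chain with sizes $3,5,3$, so its cycle lengths are $3,5,6,7$. Its two triangles are disjoint and avoid the terminals. Moreover, $d_{H_1}(a,c)=d_{H_1}(b,c)=3$ and $d_{H_1}(a,b)=5$.

If the terminals have the same color, then Lemma \ref{lem_link} forces this color on the adjacent vertices $z_1$ and $z_2$, which is impossible. Otherwise, by symmetry, $a$ and $c$ have different colors. Give $z_2$ the color of $c$, give $z_1$ another color, and apply Lemma \ref{lem_link} to both links.
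\end{proof}

\begin{lemma}\label{lem_extension}
If there is a $(5,p,q)$-gadget with $|p-q|\leq 2$, then there is a $(3,p+2,q+2)$-gadget.
\end{lemma}

\begin{proof}
Let $H$ be a gadget with terminals $s,t,c$ such that
$$d_H(s,t)\geq 5,\qquad d_H(s,c)\geq p,\qquad d_H(t,c)\geq q.$$
Let $H'=B\cup H$, where $B$ and $H$ have exactly the vertices $s$ and $t$ in common. We show that $H'$, with terminals $u,v,c$, is the required gadget.

Add to $B$ a vertex $w$ adjacent to $s$ and $t$ so that $[w\,s\,y_1\,z\,y_2\,t]$ bounds a bounded face, and add a pendant edge $wc$ in the unbounded face. Substituting $H$ for $w$ gives $H'$. By Remark \ref{rem_planar}, $H'$ is a plane graph in which $u,v,c$ are external.

A cycle of $H'$ contained in neither $B$ nor $H$ consists of an $s$--$t$ path in $B$ and an $s$--$t$ path in $H$. By Lemma \ref{lem_B}(2), its length is at least $4+5=9$. So $H'$ has no 4-cycles or 8-cycles, and each of its triangles lies in $B$ or in $H$. The triangles of $H$ avoid $s,t,c$, and those of $B$ avoid $u,v$. Hence $H'\in\mathcal{G}$, and no terminal of $H'$ lies on a triangle.

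The vertices $u$ and $v$ have the same neighbors in $H'$ as in $B$, so $d_{H'}(u,v)=3$. A path from $u$ or $v$ to $c$ starts in $B$ and ends in $H$. It can pass between $B$ and $H$ only at $s$ or $t$, and it does so an odd number of times, hence exactly once. Therefore,
$$d_{H'}(u,c)\geq\min\{2+p,\,4+q\}=p+2\qquad\text{and}\qquad d_{H'}(v,c)\geq\min\{4+p,\,2+q\}=q+2.$$

Finally, let $\phi$ be a coloring of $\{u,v,c\}$, and apply Lemma \ref{lem_B}(3). If $\phi(u)=\phi(v)$, then $\phi$ extends to $B$, and $s$ and $t$ necessarily receive the color $\phi(u)$. It extends further to $H$ if and only if $\phi(c)\neq\phi(u)$. If $\phi(u)\neq\phi(v)$, extend $\phi$ to $B$ so that $\phi(s)\neq\phi(c)$, and then to $H$. Thus $\phi$ extends to $H'$ if and only if it is not constant.
\end{proof}

Applying Lemma \ref{lem_extension} to $H_1$ with $(p,q)=(3,3)$ gives a $(3,5,5)$-gadget $H_2$. Applying it to $H_2$ with $(p,q)=(3,5)$ gives a $(3,5,7)$-gadget $H_3$. We now paste these around a triangle, as in \cite[Lemma 2]{CHKLS}.

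\begin{lemma}\label{lem_557}
There is a $(5,5,7)$-gadget $H_4$.
\end{lemma}

\begin{proof}
Take a triangle $T=[a'b'c']$ and three further vertices $a,b,c$. Let $H_4$ be the union of $T$ and the following three gadgets, whose non-terminal vertices are all new (see Figure \ref{fig_557}):
\begin{itemize}
\setlength{\itemsep}{0pt}
\item a copy $X$ of $H_2$ with terminals $a,a',b$, where $d_X(a,a')\geq 3$, $d_X(a',b)\geq 5$, and $d_X(a,b)\geq 5$;
\item a copy $Y$ of $H_2$ with terminals $b,b',c$, where $d_Y(b,b')\geq 3$, $d_Y(b',c)\geq 5$, and $d_Y(b,c)\geq 5$;
\item a copy $Z$ of $H_3$ with terminals $c,c',a$, where $d_Z(c,c')\geq 3$, $d_Z(c',a)\geq 5$, and $d_Z(c,a)\geq 7$.
\end{itemize}
The terminals of $H_4$ are $a,b,c$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,dot/.style={circle,fill,inner sep=1.4pt},len/.style={fill=white,inner sep=1pt,font=\small}]
\coordinate (a) at (90:4);
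\coordinate (b) at (210:4);
\coordinate (c) at (330:4);
\coordinate (ap) at (150:0.6);
\coordinate (bp) at (270:0.6);
\coordinate (cp) at (30:0.6);
\fill[gray!25] (a)--(ap)--(b)--cycle;
\fill[gray!25] (b)--(bp)--(c)--cycle;
\fill[gray!25] (c)--(cp)--(a)--cycle;
\draw[dashed] (a)--node[len]{3}(ap)--node[len]{5}(b)--node[len]{5}(a);
\draw[dashed] (b)--node[len]{3}(bp)--node[len]{5}(c)--node[len]{5}(b);
\draw[dashed] (c)--node[len]{3}(cp)--node[len]{5}(a)--node[len]{7}(c);
\draw[thick] (ap)--(bp)--(cp)--cycle;
\node[dot,label=above:{$a$}] at (a) {};
\node[dot,label=left:{$b$}] at (b) {};
\node[dot,label=right:{$c$}] at (c) {};
\node[dot] at (ap) {};
\node[dot] at (bp) {};
\node[dot] at (cp) {};
\node at (150:0.95) {$a'$};
\node at (270:0.95) {$b'$};
\node at (30:0.95) {$c'$};
\node at (128:1.6) {$X$};
\node at (245:1.65) {$Y$};
\node at (52:1.6) {$Z$};
\end{tikzpicture}
\caption{The gadget $H_4$; the numbers are lower bounds on distances within $X$, $Y$, and $Z$}\label{fig_557}
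\end{figure}

Draw $T$ inside a 6-cycle $[a\,w_1\,b\,w_2\,c\,w_3]$ and add the edges $w_1a'$, $w_2b'$, $w_3c'$. Substituting $X,Y,Z$ for $w_1,w_2,w_3$ gives $H_4$. So $H_4$ is a plane graph with external terminals.

We apply Remark \ref{rem_segment} to the four parts $T,X,Y,Z$. Every segment in $X$, $Y$, or $Z$ has length at least 3. Let $C$ be a cycle not contained in one part. Any two parts share exactly one vertex, so $C$ has segments in at least three parts. If it has segments in all of $X,Y,Z$, then $|C|\geq 9$. Otherwise, it has exactly three segments, one of which lies in $T$. The other two join $a'$ to $b$ and $b$ to $b'$, or $b'$ to $c$ and $c$ to $c'$, or $c'$ to $a$ and $a$ to $a'$. In each case, $|C|\geq 1+5+3=9$. Hence $H_4$ has no 4-cycles or 8-cycles, and each of its triangles lies in one part. The triangles of $X,Y,Z$ contain no shared vertices. So $H_4\in\mathcal{G}$, and none of $a,b,c$ lies on a triangle.

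Let $P$ be a path between two of $a,b,c$. If $P$ has one segment, then its length is at least 5, and at least 7 when its ends are $a$ and $c$. Otherwise, its first and last segments lie in two different parts among $X,Y,Z$. If there is a third segment, then $P$ has length at least $3+1+3=7$. If not, then the two segments meet at the remaining vertex of $\{a,b,c\}$, and $P$ has length at least $5+5$. Thus $d_{H_4}(a,b)\geq 5$, $d_{H_4}(b,c)\geq 5$, and $d_{H_4}(c,a)\geq 7$.

If $a,b,c$ have the same color, then $X,Y,Z$ exclude this color from $a',b',c'$, so $T$ cannot be colored. Otherwise, at most one of the pairs $\{a,b\}$, $\{b,c\}$, $\{c,a\}$ is monochromatic. Then $X,Y,Z$ together exclude at most one color from one vertex of $T$, and the coloring extends to $H_4$.
\end{proof}

\subsection{Forbidding the lengths 4 and 8}

\begin{lemma}\label{lem_quasi}
There is a quasi-edge $Q\in\mathcal{G}$ of length 3.
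\end{lemma}

\begin{proof}
Name the terminals of $H_4$ as $u,s,t$ so that $d_{H_4}(u,s)\geq 7$. Let $Q=B\cup H_4$, where $B$ is a new copy having exactly the vertices $u,s,t$ in common with $H_4$. The ends of $Q$ are the vertices $u$ and $v$ of this copy.

Add to $B$ a vertex $w$ adjacent to $u,s,t$ so that the path $t\,x_2\,v\,y\,x\,u$ remains on the unbounded face. Substituting $H_4$ for $w$ shows that $Q$ is a plane graph with external ends.

By Remark \ref{rem_segment}, a cycle of $Q$ contained in neither $B$ nor $H_4$ has one segment in each. Their common ends are $\{u,s\}$, $\{s,t\}$, or $\{u,t\}$. By Lemma \ref{lem_B}(2), the length of the cycle is at least $2+7$, $4+5$, or $4+5$, respectively. Since the triangles of $H_4$ avoid $u,s,t$ and those of $B$ avoid $u,v$, it follows that $Q\in\mathcal{G}$ and that neither end lies on a triangle. The only neighbors of $v$ are $y$ and $x_2$, and neither is adjacent to $u$. So $d_Q(u,v)=3$.

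If $u$ and $v$ have the same color, then by Lemma \ref{lem_B}(3), so do all three terminals of $H_4$, which is impossible. If they have different colors, extend the coloring to $B$ so that $s$ and $u$ have different colors, and then to $H_4$.
\end{proof}

Now let $G$ be a planar graph, and let $G'$ be obtained by replacing every edge of $G$ by $Q$. By Lemma \ref{lem_replace}, $G'$ is planar and is 3-colorable if and only if $G$ is. Moreover, every cycle of $G'$ not contained in a copy of $Q$ has length at least 9. As the ends of $Q$ lie on no triangle, $G'\in\mathcal{G}$. This proves Theorem \ref{thm_reduction} for $S=\{4,8\}$.

The graphs $H_1,H_2,H_3,H_4,Q$ have $9,18,27,60,68$ vertices, respectively. So the non-3-colorable graph obtained from $G=K_4$ has $4+6\cdot 66=400$ vertices.

\subsection{Forbidding longer cycles}
Havel's quasi-edge $Q_0$ is the union of two links $L(u,v;z_1)$ and $L(u,v;z_2)$ and the edge $z_1z_2$. Equivalently, it is a triangular prism in which two of the three edges between the triangles are subdivided, by $u$ and $v$. We draw it with $u$ and $v$ external. By Lemma \ref{lem_link}, it is a quasi-edge of length 3 with ends $u$ and $v$. It has eight vertices and two disjoint triangles, and each of its other cycles passes through $u$ or $v$ and has length at least 5.

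\medskip
Case 1: $S=\{4,9,10\}$. Let $G_1$ be obtained from $G$ by replacing every edge by $Q_0$. By Lemma \ref{lem_replace}, $G_1$ has neither 4-cycles nor intersecting triangles. Let $F$ be the set of edges of $G_1$ that lie on no triangle.

We claim that every cycle $C$ of $G_1$ with $|C|\geq 5$ has at least three edges in $F$. Since the triangles of $G_1$ are disjoint, a nontrivial path with no edge in $F$ lies in one triangle and has length at most 2. So $C$ has at least two edges in $F$. Suppose it has exactly two. Deleting them leaves two paths of length at most 2, both nontrivial because $|C|\geq 5$. The ends of each path are adjacent, so $G_1$ has a 4-cycle, a contradiction.

Let $G'$ be obtained from $G_1$ by replacing every edge of $F$ by $Q_0$. By the claim and Lemma \ref{lem_replace}, every cycle of $G'$ lies in one of the new copies of $Q_0$, or is a triangle of $G_1$, or has length at least $5+2\cdot 3=11$. Hence $G'$ has neither intersecting triangles nor cycles of length 4, 9, or 10. It is planar, and it is 3-colorable if and only if $G$ is.

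\medskip
Case 2: $S=\{4\}\cup\{11,12,\ldots,k\}$. Take two triangles $[axy]$ and $[bxy]$ sharing the edge $xy$, drawn with $a$ and $b$ external, and replace the edge $ax$ by $Q_0$. The resulting graph $R$ has ten vertices, and $d_R(a,b)=2$. A coloring of $\{a,b\}$ extends to $R$ if and only if the two colors are equal. By Lemma \ref{lem_replace}, every cycle of $R$ other than $[bxy]$ lies in the copy of $Q_0$ or has length at least 5. So $R$ has neither 4-cycles nor intersecting triangles, and $a$ lies on no triangle.

Take copies $R_1,\ldots,R_k$ of $R$, and write $a_j,b_j$ for the vertices of $R_j$ corresponding to $a,b$. Identify $b_j$ with $a_{j+1}$ for $1\leq j<k$, and join $b_k$ to a new vertex $v$. This gives a quasi-edge of length $2k+1$ with ends $a_1$ and $v$. It has no intersecting triangles, and each of its cycles lies in some $R_j$. Let $G'$ be obtained from $G$ by replacing every edge by this quasi-edge. By Lemma \ref{lem_replace}, every cycle of $G'$ either lies in a copy of $R$, and so has length at most 10 and different from 4, or has length at least $6k+3$. So $G'$ has the required properties.

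\medskip
Each construction replaces edges by a fixed graph, in at most two rounds, and hence takes polynomial time. This completes the proof of Theorem \ref{thm_reduction}.

\section{The proof of Proposition \ref{prop_46}}
A graph is \emph{4-critical} if it is not 3-colorable but all its proper subgraphs are.

\begin{theorem}[Kostochka and Yancey \cite{KY}]\label{thm_KY}
Every 4-critical graph $G$ satisfies $3|E(G)|\geq 5|V(G)|-2$.
\end{theorem}

Suppose that Proposition \ref{prop_46} is false. Then it has a counterexample $G$ that is a 4-critical plane graph. In particular, $G$ is 2-connected and has minimum degree at least 3. Give each face $f$ the charge $d(f)-5$, where $d(f)$ is the length of its boundary cycle. By Euler's formula and Theorem \ref{thm_KY}, the total charge is
$$\sum_f\bigl(d(f)-5\bigr)=5|V(G)|-3|E(G)|-10\leq -8.$$
Let every 3-face receive charge $\frac{2}{3}$ across each of its edges from the face on the other side.

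No two 3-faces share an edge, and a triangle sharing an edge with a 5-cycle yields a 4-cycle or a 6-cycle. So only faces of size at least 7 send charge, and every 3-face and 5-face ends with charge 0. Let $f$ be a face of size $k\geq 7$. Two consecutive edges of $f$ cannot both lie on 3-faces, since $G$ has neither intersecting triangles nor vertices of degree 2. So $f$ ends with charge at least $k-5-\frac{2}{3}\lfloor\frac{k}{2}\rfloor\geq 0$. Thus the total charge is nonnegative, a contradiction.

\end{document}
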